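\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{times,amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\NN{\mathbb N}
\newcommand\id{\mathrm{id}}
\newcommand\cat{\mathbf{Cat}}
\newcommand\ncat[1]{#1\cat}
\newcommand\ocat{\ncat\omega}
\newcommand\Weq{\mathcal W}
\newcommand\inj[1]{#1\mbox{-}\mathrm{inj}}
\newcommand\cof[1]{#1\mbox{-}\mathrm{cof}}
\newcommand\OO[1]{\mathbf O^{#1}}
\newcommand\DO[1]{\partial\mathbf O^{#1}}
\newcommand\PP[1]{\mathbf P^{#1}}
\newcommand\ii[1]{\mathbf i_{#1}}
\newcommand\jj[1]{\mathbf j_{#1}}
\newcommand\jjj[1]{\mathbf j'_{#1}}
\newcommand\kk[1]{\mathbf k_{#1}}
\newcommand\pp[1]{\mathbf p_{#1}}
\newcommand\sng[1]{\langle #1\rangle}
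\newcommand\inv{\overline}
\newcommand\then{\mathbin{;}}

\title{A short construction of the folk model structure on omega-cat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lafont, M\'etayer and Worytkiewicz that strict $\omega$-categories form a combinatorial model category. The longest part of their proof checks that reversible cylinders form an $\omega$-category. We obtain this from the pasting of squares in ordinary $2$-categories, by the Yoneda lemma and one induction on dimension. Transport along cylinders then reduces to a pullback square, and an explicit lift replaces the study of pushouts and transfinite compositions. Neither the Gray tensor product nor Smith's theorem is used.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background and motivations}

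Our subject is a theorem of Lafont, M\'etayer and Worytkiewicz~\cite[Theorem~4.39]{LMW}:
\begin{quote}\slshape
the category $\ocat$ of strict $\omega$-categories has a combinatorial model structure, in which the boundary inclusions of the globes generate the cofibrations, and the weak equivalences are the $\omega$-functors that are surjective up to $\omega$-equivalence in every dimension.
\end{quote}
This structure extends those on $\cat$~\cite{JT} and on $\ncat 2$~\cite{Lack2,LackBi}. Its construction turns on a path object, the $\omega$-category $\Gamma X$ of \emph{reversible cylinders} in $X$, whose non-reversible form goes back to~\cite{Met}. In~\cite{LMW}, cylinders are first arranged in a globular set. Actions, concatenation, multiplication, compositions and units are then defined on them, and an appendix of more than twenty lemmas establishes the axioms. The rest of the argument needs a three-part transport lemma, closure properties under pushout and transfinite composition, and Smith's theorem~\cite{Beke}.

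Later treatments keep this path object, in particular the book~\cite[Chapters~20 and~21]{Book}. One can find $\Gamma X$ inside an internal hom for the Gray tensor product~\cite{AM,AL}, and this explains why cylinders form an internal category~\cite[2.9]{AG}, but the tensor product must then be constructed first. Isaev's criterion~\cite{Isaev} shortens the formal part of the argument, taking a path object as input. Fujii, Hoshino and Maehara~\cite{FHM} obtain the $3$ for $2$ property, even for weak $\omega$-categories, from a study of whiskering.

We show that every identity needed to construct $\Gamma$ follows from one elementary fact, due to Ehresmann~\cite{Ehr}: \emph{the squares of a $2$-category form a double category}. No computation with higher cylinders remains, and the construction describes the homs of $\Gamma X$ in a form that also shortens the subsequent steps. The only general results we quote are the local presentability of $\ocat$ and the small object argument.

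\subsection{Organization of the paper}

Sections~\ref{sec:combi} and~\ref{sec:omegacat} fix the language of model categories and of $\omega$-categories. Section~\ref{sec:folk} contains the whole proof and ends with the precise statement, Theorem~\ref{thm:main}.

\subsubsection{Sketch of the main argument}

We first prove that whiskering by a reversible $1$-cell is a weak equivalence, and deduce the $3$ for $2$ property (Section~\ref{subsec:weq}). Three steps remain.
\begin{enumerate}[i.]
\item We construct $\Gamma X$ as a category internal to $\ocat$, one dimension at a time (Section~\ref{subsec:cyl}). If $\Gamma$ is known up to dimension $n$, then probing the homs of $X$ with an $n$-category gives an ordinary $2$-category. Its squares give $\Gamma X$ up to dimension $n+1$.
\item Each $f:X\to Y$ has a mapping path projection $\hat f$. On homs, $\hat f$ is a pullback of another map $\hat g$ of the same kind. By induction, $\hat f$ is a trivial fibration if $f$ is a weak equivalence (Section~\ref{subsec:gluing}).
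\item Concatenation of cylinders shows that $\hat f$ is always a fibration. So a map $f$ that lifts against fibrations lifts against $\hat f$, and this makes it a weak equivalence (Sections~\ref{subsec:imm} and~\ref{subsec:generic}).
\end{enumerate}

The cylinders and their composition formulas, the gluing factorization, immersions and generic squares all come from~\cite{LMW}, as do the statements of most of our lemmas; we prove everything we use. Our contribution is the construction in step~i and the short route through the other steps. Section~\ref{subsec:weq} is close in spirit to~\cite{FHM}. Path objects whose homs are homotopy pullbacks are familiar for dg-categories~\cite{Tab} and Gray-categories~\cite{LackGray}. Step~iii is a form of Quillen's path object argument~\cite{Qui}, and lifting by concatenation in an internal category of paths is the method of van den Berg and Garner~\cite{BG}.

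\subsubsection{Additional properties}

Section~\ref{sec:more} derives from the same argument that every object is fibrant, and that $\ncat n$ inherits a model structure. Both results are in~\cite{LMW}.

\section{Combinatorial model categories}\label{sec:combi}

For a set $I$ of morphisms, $\inj I$ is the class of morphisms with the right lifting property against $I$, and $\cof I$ is the class of morphisms with the left lifting property against $\inj I$. Both classes are closed under composition and retracts. Right lifting properties are stable under pullback, and left ones under pushout. In a locally presentable category, the \emph{small object argument} factors every morphism functorially as a member of $\cof I$ followed by a member of $\inj I$; see~\cite[Theorem~2.1.14]{Hov} and~\cite{Beke}.

We use a standard form of Kan's recognition criterion~\cite[Theorem~2.1.19]{Hov}.

\begin{proposition}\label{prop:kan}
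Let $I$, $J$ be sets and $\Weq$ a class of morphisms in a locally presentable category, such that:
\begin{description}
\item[(K1)] $\Weq$ has the $3$ for $2$ property and is closed under retracts;
\item[(K2)] $\cof J\subseteq\cof I\cap\Weq$;
\item[(K3)] $\inj I=\inj J\cap\Weq$.
\end{description}
Then $\Weq$ is the class of weak equivalences of a combinatorial model structure with generating cofibrations $I$ and generating trivial cofibrations $J$.
\end{proposition}

\begin{proof}
Take $\cof I$ as cofibrations and $\inj J$ as fibrations. All axioms follow from the small object argument once (K2) is known to be an equality. Write $f\in\cof I\cap\Weq$ as $p\circ j$ with $j\in\cof J$ and $p\in\inj J$. Then $p\in\Weq$ by (K1) and (K2), so $p\in\inj I$ by (K3). Hence $f$ lifts against $p$, which makes $f$ a retract of $j$.
\end{proof}

\section{Higher dimensional categories}\label{sec:omegacat}

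\subsection{Homs and truncations}

All $\omega$-categories and $\omega$-functors are strict. We write $u*_nv$ for $n$-composition, in diagrammatic order, and $1_x$ for the unit on $x$. In a composite, a cell of lower dimension stands for its iterated unit. Two $n$-cells are \emph{parallel} if $n=0$ or if they have the same source and the same target. As the category of models of a finite limit sketch, $\ocat$ is locally presentable~\cite[Chapter~1]{AR}, and its limits are computed on cells.

For objects $x,y$ of $X$, the $(n+1)$-cells with $0$-source $x$ and $0$-target $y$ are the $n$-cells of an $\omega$-category $X(x,y)$. These \emph{homs} and the operation $*_0$ make $X$ a category enriched in $(\ocat,\times)$. An $\omega$-functor $f:X\to Y$ restricts to $f_{x,y}:X(x,y)\to Y(fx,fy)$. Composition with a $1$-cell $u:x\to y$ gives the \emph{whiskering} $\omega$-functors
\[
u\cdot{-}:X(y,z)\to X(x,z),\qquad {-}\cdot u:X(z,x)\to X(z,y).
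\]

We regard $n$-categories as $\omega$-categories with only units above dimension $n$. Thus $0$-categories are sets, and $(n+1)$-categories are categories enriched in $(\ncat n,\times)$. The inclusion $\ncat n\to\ocat$ has a right adjoint $X\mapsto X_{\le n}$, which discards the non-unit cells above dimension $n$. To give an $\omega$-category, or an $\omega$-functor, is to give a compatible sequence of such truncations.

\subsection{Globes and boundaries}

The \emph{globe} $\OO n$ represents $n$-cells, and $\sng x:\OO n\to X$ corresponds to the cell $x$. The $\omega$-category $\DO 0$ is empty, while $\DO{n+1}$ represents pairs of parallel $n$-cells, written $\sng{x,y}:\DO{n+1}\to X$. Let $\ii n:\DO n\to\OO n$ be the inclusion.

An \emph{$n$-boundary} in $X$ is an $\omega$-functor $s:\DO n\to X$, and the boundary of an $n$-cell $x$ is $\sng x\circ\ii n$. Parallel cells are those with equal boundaries, so $\DO{n+1}$ is the pushout of $\ii n$ along itself. Our inductions rest on the following observation.

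\begin{rem}\label{rem:shift}
There is exactly one $0$-boundary in $X$. An $(n+1)$-boundary in $X$ amounts to two objects $x,y$ and an $n$-boundary in $X(x,y)$, and these two boundaries bound the same cells.
\end{rem}

\section{The folk model structure}\label{sec:folk}

\subsection{$I$-injectives}\label{subsec:inj}

Let $I=\{\ii n\mid n\in\NN\}$. An $\omega$-functor $f:X\to Y$ lifts against $\ii n$ if, for each $n$-boundary $s$ in $X$, every $n$-cell with boundary $fs$ is the image of an $n$-cell with boundary $s$. For $n=0$ this is surjectivity on objects. By Remark~\ref{rem:shift}, $f$ lifts against $\ii{n+1}$ if and only if every $f_{x,y}$ lifts against $\ii n$.

\subsection{Omega-equivalence}\label{subsec:eqv}

We spell out the coinductive definition of~\cite{LMW} as a greatest fixed point.

\begin{defn}
A relation $R$ between parallel cells of $X$ is a \emph{bisimulation} if, whenever $x\mathrel Ry$ for $n$-cells $x,y$, there are $u:x\to y$ and $\inv u:y\to x$ with
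\[
(u*_n\inv u)\mathrel R1_x\quad\text{and}\quad(\inv u*_nu)\mathrel R1_y.
\]
The union of all bisimulations is called \emph{$\omega$-equivalence} and written $\sim$. An $(n+1)$-cell $u:x\to y$ is \emph{reversible} if it has a \emph{weak inverse}, that is, a cell $\inv u:y\to x$ with $u*_n\inv u\sim1_x$ and $\inv u*_nu\sim1_y$.
\end{defn}

The relation $\sim$ is itself a bisimulation, and it remains one if we add the pair $(x,y)$ for a reversible $u:x\to y$. Hence $x\sim y$ if and only if there is a reversible cell $x\to y$.

\begin{lemma}\label{lem:eqv}
\begin{enumerate}[i.]
\item Every $\omega$-functor preserves $\sim$ and reversible cells.
\item In a hom $X(x,y)$, both notions agree with those of $X$. In a product $X\times Y$, both are tested componentwise.
\item If $c\sim d$ are $(n+1)$-cells, then $a*_nc*_nb\sim a*_nd*_nb$ for all $(n+1)$-cells $a,b$ for which these composites exist.
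\item The relation $\sim$ is an equivalence relation. Units are reversible, and reversible $(n+1)$-cells are closed under $*_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of a bisimulation under an $\omega$-functor is a bisimulation. So are the restriction of a bisimulation to a hom, a bisimulation of a hom viewed in $X$, and the product of two bisimulations. This gives (i) and (ii). They imply (iii), since $c\mapsto a*_nc*_nb$ is an $\omega$-functor between iterated homs.

Equality is a bisimulation, so $\sim$ is reflexive and units are reversible. Weak inverses are reversible, so $\sim$ is symmetric. Let $u_1,\dots,u_k$ be consecutive reversible $(n+1)$-cells. Writing $*_n$ as juxtaposition, (iii) gives a chain
\[
u_1\cdots u_k\,\inv u_k\cdots\inv u_1\ \sim\ u_1\cdots u_{k-1}\,\inv u_{k-1}\cdots\inv u_1\ \sim\ \cdots\ \sim\ 1,
\]
and a similar chain for the composite in the other order. Thus the transitive closure of $\sim$ is a bisimulation, and so equals $\sim$. The two chains now show that $u_1\cdots u_k$ is reversible.
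\end{proof}

\subsection{$\omega$-Weak equivalences}\label{subsec:weq}

For an $n$-boundary $s$ in $X$, let $E(X,s)$ be the set of $n$-cells with boundary $s$, modulo $\sim$. An $\omega$-functor $f:X\to Y$ induces maps $f_s:E(X,s)\to E(Y,fs)$.

\begin{defn}
The class $\Weq$ of \emph{$\omega$-weak equivalences} consists of the $f$ such that $f_s$ is surjective for every $n$ and every $n$-boundary $s$.
\end{defn}

This is the class defined in~\cite{LMW}. It contains $\inj I$, and it is closed under retracts because surjections are.

\begin{lemma}\label{lem:bij}
If $f\in\Weq$, then every $f_s$ is bijective.
\end{lemma}

\begin{proof}
We check that ``$x,y$ are parallel and $fx\sim fy$'' is a bisimulation. Given such $n$-cells, take a reversible $v:fx\to fy$ with weak inverse $\inv v$. Choose $u:x\to y$ and $\inv u:y\to x$ with $fu\sim v$ and $f\inv u\sim\inv v$. By Lemma~\ref{lem:eqv}, $f(u*_n\inv u)\sim v*_n\inv v\sim f1_x$, and likewise $f(\inv u*_nu)\sim f1_y$.
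\end{proof}

Let $\Weq_n$ be the class of those $f$ for which $f_s$ is bijective for every $n$-boundary $s$, so that $\Weq=\bigcap_n\Weq_n$. These classes satisfy three rules:
\begin{description}
\item[(W1)] if $g\in\Weq_n$, then $f\in\Weq_n$ if and only if $g\circ f\in\Weq_n$;
\item[(W2)] if $g\circ f$ and $h\circ g$ are in $\Weq_n$, then so is $f$;
\item[(W3)] $f\in\Weq_{n+1}$ if and only if every $f_{x,y}$ is in $\Weq_n$.
\end{description}
Indeed, (W1) follows from $(g\circ f)_s=g_{fs}\circ f_s$. In (W2), the map $g_{fs}$ is both surjective and injective, so $f_s$ is bijective. Rule (W3) follows from Remark~\ref{rem:shift} and Lemma~\ref{lem:eqv}(ii).

\begin{lemma}\label{lem:whisker}
Whiskering by a reversible $1$-cell, on either side, is in $\Weq$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that all such whiskerings, in all $\omega$-categories, are in $\Weq_n$. The two sides are symmetric, so consider $u\cdot{-}$. Apply (W2) to $u\cdot{-}$, $\inv u\cdot{-}$ and $u\cdot{-}$. It then suffices to treat the endofunctor $F=e\cdot{-}$ of $A=X(y,z)$, where $e\sim1_y$.

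Choose a reversible $\varepsilon:e\to1_y$. For each object $a$ of $A$, the cell $\varepsilon_a=\varepsilon*_0a$ is a reversible $1$-cell $Fa\to a$ of $A$. So $F$ induces the identity on objects modulo $\sim$, which settles the case $n=0$. For $n>0$, the interchange law in $X$ gives
\[
({-}\cdot\varepsilon_b)\circ F_{a,b}=\varepsilon_a\cdot{-}\ :\ A(a,b)\to A(Fa,b),
\]
where both whiskerings are taken in $A$. They are in $\Weq_{n-1}$ by induction. Hence $F_{a,b}\in\Weq_{n-1}$ by (W1), and $F\in\Weq_n$ by (W3).
\end{proof}

\begin{proposition}\label{prop:3for2}
The class $\Weq$ has the $3$ for $2$ property.
\end{proposition}

\begin{proof}
Two of the three cases follow from (W1). For the third, we show by induction on $n$ that $g\in\Weq_n$ for all $f:X\to Y$ and $g:Y\to Z$ with $f,\,g\circ f\in\Weq$. This is clear for $n=0$, as there is only one $0$-boundary. Let $n>0$ and let $y,y'$ be objects of $Y$. Choose reversible $1$-cells $u:y\to fx$ and $v:fx'\to y'$, and put
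\[
\varphi=u\cdot f({-})\cdot v\ :\ X(x,x')\to Y(y,y').
\]
Both $\varphi$ and $g_{y,y'}\circ\varphi=gu\cdot gf({-})\cdot gv$ are in $\Weq$, by (W3), Lemma~\ref{lem:whisker} and (W1). By induction $g_{y,y'}\in\Weq_{n-1}$, so $g\in\Weq_n$.
\end{proof}

\subsection{Cylinders}\label{subsec:cyl}

We start with Ehresmann's double category of squares. Let $K$ be a $2$-category. We write its horizontal composition by juxtaposition and its vertical composition by a semicolon, both in diagrammatic order. Let $C$ be a category with the same objects, with an identity-on-objects functor $C\to K$ that we leave implicit. For arrows $u:x\to x'$ and $v:y\to y'$ of $C$, a \emph{square from $u$ to $v$} is a triple $(a,\alpha,b)$ in $K$ of the following shape:
\[
\vcenter{\xymatrix{x\ar[r]^a\ar[d]_u\ar@{}[dr]|{\alpha}&y\ar[d]^v\\ x'\ar[r]_b&y'}}
\qquad\qquad \alpha:av\Rightarrow ub.
\]
Its \emph{horizontal pasting} with a square $(a',\alpha',b')$ from $v$ to $w$, and its \emph{vertical pasting} with a square $(b,\beta,c)$ from $u'$ to $v'$, are respectively
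\[
(aa',\ a\alpha'\then\alpha b',\ bb')\qquad\text{and}\qquad(a,\ \alpha v'\then u\beta,\ c).
\]
The first goes from $u$ to $w$, and the second from $uu'$ to $vv'$. The horizontal unit on $u$ is $(1_x,1_u,1_{x'})$, and the vertical unit on $a$ is $(a,1_a,a)$.

\begin{lemma}\label{lem:squares}
These squares form a double category. That is, both pastings are associative and unital, each preserves the units of the other, and the two ways of pasting a $2\times2$ array agree.
\end{lemma}

\begin{proof}
Either bracketing of a row of three squares gives $aa'\alpha''\then a\alpha'b''\then\alpha b'b''$. Either bracketing of a column gives $\alpha v'v''\then u\beta v''\then uu'\gamma$. The claims about units hold because the units are filled by identity $2$-cells. Finally, complete the three squares above to an array by $(b',\beta',c')$ from $v'$ to $w'$. Pasting the rows first, or the columns first, gives
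\[
a\alpha'w'\then(\alpha b'w'\then ub\beta')\then u\beta c'
\qquad\text{or}\qquad
a\alpha'w'\then(av\beta'\then\alpha v'c')\then u\beta c'.
\]
Both expressions in parentheses are the horizontal composite $\alpha\beta'$ in $K$.
\end{proof}

\begin{theorem}\label{thm:cyl}
There is a functor sending each $\omega$-category $X$ to a category internal to $\ocat$, with object of objects $X$, object of arrows $\Gamma X$, source and target $\pi^1,\pi^2:\Gamma X\to X$ and unit $\tau:X\to\Gamma X$, such that:
\begin{enumerate}[i.]
\item the objects of $\Gamma X$ are the reversible $1$-cells $u:x\to x'$, with $\pi^1u=x$, $\pi^2u=x'$ and $\tau x=1_x$;
\item for objects $u:x\to x'$ and $v:y\to y'$, the hom $\Gamma X(u,v)$ is the sub-$\omega$-category of $X(x,y)\times\Gamma(X(x,y'))\times X(x',y')$ given by
\begin{equation}\label{eq:hom}
\Gamma X(u,v)=\{(a,U,b)\mid\pi^1U=a\cdot v,\ \ \pi^2U=u\cdot b\},
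\end{equation}
with $\pi^1(a,U,b)=a$, $\pi^2(a,U,b)=b$ and $\tau a=(a,\tau a,a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By induction on $n$, we construct a functor \emph{preserving finite products} that sends each $\omega$-category $X$ to a category $\Gamma_nX\rightrightarrows X_{\le n}$ internal to $\ncat n$. For $n=0$, take the category of objects and reversible $1$-cells of $X$. By Lemma~\ref{lem:eqv}, it is a category, it is functorial in $X$, and it preserves finite products. Now suppose that $\Gamma_n$ is given.

\medskip\noindent\emph{A family of $2$-categories.}
Let $T$ be an $n$-category. For any $\omega$-category $A$, the $n$-functors $T\to A_{\le n}$ and $T\to\Gamma_nA$ are the objects and arrows of an ordinary category $A^T$. The functor $A\mapsto A^T$ from $\ocat$ to $\cat$ preserves finite products. Applying it to the homs, compositions and units of $X$ therefore gives a $2$-category $K(T,X)$, with the same objects as $X$ and with hom-categories $X(x,y)^T$. It is functorial in $X$, and contravariantly in $T$.

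A $1$-cell $x\to y$ of $X$ gives a constant $n$-functor $T\to X(x,y)_{\le n}$, hence a $1$-cell of $K(T,X)$. This assignment respects composition and units, and is natural in $T$ and $X$. So Lemma~\ref{lem:squares} applies to $K=K(T,X)$ and $C=\Gamma_0X$.

\medskip\noindent\emph{Representing the squares.}
For reversible $u:x\to x'$ and $v:y\to y'$, a square from $u$ to $v$ consists of three $n$-functors
\[
a:T\to X(x,y)_{\le n},\qquad\alpha:T\to\Gamma_n(X(x,y')),\qquad b:T\to X(x',y')_{\le n}
\]
with $\pi^1\alpha=a\cdot v$ and $\pi^2\alpha=u\cdot b$. Thus it is an $n$-functor from $T$ to
\begin{equation}\label{eq:homn}
\Gamma_{n+1}X(u,v):=X(x,y)_{\le n}\times_{X(x,y')_{\le n}}\Gamma_n(X(x,y'))\times_{X(x,y')_{\le n}}X(x',y')_{\le n}.
\end{equation}
All operations on squares are natural in $T$. By the Yoneda lemma they are induced by $n$-functors, which satisfy the equations of Lemma~\ref{lem:squares}. We read these equations as follows.
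\begin{itemize}
\item[--] Horizontal pasting gives $\Gamma_{n+1}X(u,v)\times\Gamma_{n+1}X(v,w)\to\Gamma_{n+1}X(u,w)$. It is associative and unital, so the $n$-categories~\eqref{eq:homn} are the homs of an $(n+1)$-category $\Gamma_{n+1}X$ whose objects are the reversible $1$-cells of $X$.
\item[--] The top edge, the bottom edge, the vertical unit and vertical pasting all preserve horizontal pasting and horizontal units. So they define $(n+1)$-functors $\pi^1$, $\pi^2$, $\tau$ and
\[
\Gamma_{n+1}X\times_{X_{\le n+1}}\Gamma_{n+1}X\to\Gamma_{n+1}X,
\]
given on objects by the structure of $\Gamma_0X$.
\item[--] Vertical pasting is associative and unital, so $\Gamma_{n+1}X\rightrightarrows X_{\le n+1}$ is a category internal to $\ncat{(n+1)}$.
\end{itemize}
This construction is functorial in $X$ and preserves finite products, because the same is true of $K(T,X)$ and of $\Gamma_0X$. The induction is complete.

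\medskip\noindent\emph{Passing to dimension $\omega$.}
We claim that $(\Gamma_{n+1}X)_{\le n}=\Gamma_nX$ as internal categories, naturally in $X$. For $n=0$ this holds by construction. For $n>0$, the claim for $n-1$ shows that $\Gamma_n$ and $\Gamma_{n-1}$ give the same $2$-category $K(T,X)$ whenever $T$ is an $(n-1)$-category. They then give the same squares and the same pastings, which proves the claim for $n$. Hence the $\Gamma_nX$ are the truncations of a category $\Gamma X\rightrightarrows X$ internal to $\ocat$. Property~(i) holds by construction, and~(ii) follows from~\eqref{eq:homn} and the formula for vertical units.
\end{proof}

Unfolding~\eqref{eq:hom} identifies the cells of $\Gamma X$ with the reversible cylinders of~\cite{LMW}. For $\alpha,\beta:T\to\Gamma X$ with $\pi^2\alpha=\pi^1\beta$, we write $\alpha\then\beta:T\to\Gamma X$ for their internal composite, or \emph{concatenation}.

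\begin{lemma}\label{lem:degenerate}
Parallel $n$-cells $x,y$ of $X$ satisfy $x\sim y$ if and only if $\Gamma X$ has an $n$-cell $U$ parallel to $\tau x$ with $\pi^1U=x$ and $\pi^2U=y$.
\end{lemma}

\begin{proof}
For $n=0$ this is Theorem~\ref{thm:cyl}(i). For $n>0$, the cells $x,y$ lie in a hom $A=X(z,z')$, and every cell parallel to $\tau x$ lies in $\Gamma X(1_z,1_{z'})$. By~\eqref{eq:hom}, the middle projection is an isomorphism $\Gamma X(1_z,1_{z'})\cong\Gamma A$ compatible with $\pi^1$, $\pi^2$ and $\tau$. Apply the induction hypothesis to $A$.
\end{proof}

\subsection{Gluing factorization}\label{subsec:gluing}

For $f:X\to Y$, let $\Pi(f)$ be the pullback of $f$ and $\pi^1:\Gamma Y\to Y$. Its cells are the pairs $(x,U)$ with $fx=\pi^1U$. We have $f=\hat f\circ\tilde f$, where
\[
\tilde f:X\to\Pi(f),\quad x\mapsto(x,\tau fx),\qquad\qquad
\hat f:\Pi(f)\to Y,\quad(x,U)\mapsto\pi^2U.
\]

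\begin{proposition}\label{prop:transport}
If $f\in\Weq$, then $\hat f\in\inj I$. In particular, $\pi^2:\Gamma Y\to Y$ is in $\inj I$.
\end{proposition}

\begin{proof}
We show by induction on $n$ that $\hat f$ lifts against $\ii n$ for all $f\in\Weq$. For each object $y$ of $Y$ there is a reversible $u:fx\to y$, and $\hat f(x,u)=y$. This is the case $n=0$.

Let $n>0$, and take objects $(x,u)$ and $(x',v)$ of $\Pi(f)$, with $u:fx\to y$ and $v:fx'\to y'$. By~\eqref{eq:hom}, the hom between them consists of the triples $(c,U,b)$ with $c$ in $X(x,x')$, $\pi^1U=fc\cdot v$ and $\pi^2U=u\cdot b$, and $\hat f$ sends such a triple to $b$. In other words, putting $g=f({-})\cdot v:X(x,x')\to Y(fx,y')$, we have a pullback square
\[
\xymatrix{\Pi(f)\bigl((x,u),(x',v)\bigr)\ar[r]\ar[d]_{\hat f}&\Pi(g)\ar[d]^{\hat g}\\
Y(y,y')\ar[r]_{u\cdot{-}}&Y(fx,y').}
\]
Now $g\in\Weq$ by (W3), Lemma~\ref{lem:whisker} and (W1). By induction $\hat g$ lifts against $\ii{n-1}$, and so does its pullback. By Section~\ref{subsec:inj}, $\hat f$ lifts against $\ii n$. The last assertion is the case $f=\id_Y$.
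\end{proof}

\subsection{Immersions}\label{subsec:imm}

\begin{defn}
An $\omega$-functor $j:A\to B$ is an \emph{immersion} if there are $r:B\to A$ and $h:B\to\Gamma B$ with
\[
rj=\id_A,\qquad\pi^1h=jr,\qquad\pi^2h=\id_B,\qquad hj=\tau j.
\]
\end{defn}

\begin{lemma}\label{lem:imm}
For $j:A\to B$, the following conditions are equivalent, and imply $j\in\Weq$:
\begin{enumerate}[i.]
\item $j$ has the left lifting property against $\hat\jmath$;
\item $j$ is an immersion;
\item $j$ has the left lifting property against $\hat f$ for every $\omega$-functor $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The four equations of the definition say exactly that $(r,h):B\to\Pi(j)$ is a lift in the square $\hat\jmath\circ\tilde\jmath=\id_B\circ j$. So (i) implies (ii). Clearly (iii) implies (i).

Assume (ii), let $f:X\to Y$, and consider a commutative square
\[
\xymatrix{A\ar[r]^-{(a,\alpha)}\ar[d]_j&\Pi(f)\ar[d]^{\hat f}\\ B\ar[r]_b&Y,}
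\]
so that $\pi^1\alpha=fa$ and $\pi^2\alpha=bj$. Put $\beta=\Gamma(b)\circ h:B\to\Gamma Y$. By naturality, $\pi^1\beta=bjr=\pi^2\alpha r$, $\pi^2\beta=b$ and $\beta j=\tau bj$. Hence
\[
\ell=(ar,\ \alpha r\then\beta):B\to\Pi(f)
\]
is well defined, with $\hat f\ell=b$ and $\ell j=(a,\ \alpha\then\tau bj)=(a,\alpha)$. This proves (iii).

Still assuming (ii), let $s$ be an $n$-boundary in $A$ and $v$ an $n$-cell of $B$ with boundary $js$. Then $rv$ has boundary $s$. The cell $hv$ has boundary $hjs=\tau js$, so it is parallel to $\tau jrv$. Since $\pi^1hv=jrv$ and $\pi^2hv=v$, Lemma~\ref{lem:degenerate} gives $jrv\sim v$. Thus $j\in\Weq$.
\end{proof}

\subsection{Generic squares}\label{subsec:generic}

The set $J$ is that of~\cite{LMW}. Let $o$ be the generating $n$-cell of $\OO n$, and choose any factorization of $\sng{o,o}:\DO{n+1}\to\OO n$ as
\[
\DO{n+1}\xrightarrow{\ \kk n\ }\PP n\xrightarrow{\ \pp n\ }\OO n,\qquad\kk n\in\cof I,\quad\pp n\in\inj I.
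\]
Composing $\kk n$ with the two inclusions $\OO n\to\DO{n+1}$ gives $\jj n,\jjj n:\OO n\to\PP n$. The equation $\jj n\ii n=\jjj n\ii n$ is the \emph{generic square}. We put $J=\{\jj n\mid n\in\NN\}$.

Each $\jj n$ is in $\cof I$, being a pushout of $\ii n$ followed by $\kk n$. It is in $\Weq$ by (W1), since $\pp n\jj n=\id$.

\begin{proposition}\label{prop:K2}
Every $\hat f$ is in $\inj J$. Every member of $\cof J$ is an immersion, and $\cof J\subseteq\cof I\cap\Weq$.
\end{proposition}

\begin{proof}
Let $j\in J$. As $j\in\cof I\cap\Weq$, it lifts against $\hat\jmath$ by Proposition~\ref{prop:transport}, hence against every $\hat f$ by Lemma~\ref{lem:imm}. This is the first assertion. Consequently any $f\in\cof J$ lifts against $\hat f$, so it is an immersion and lies in $\Weq$, by Lemma~\ref{lem:imm} again. Finally $\cof J\subseteq\cof I$, because $J\subseteq\cof I$.
\end{proof}

\begin{proposition}\label{prop:K3}
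$\inj I=\inj J\cap\Weq$.
\end{proposition}

\begin{proof}
We know that $\inj I\subseteq\Weq$, and $J\subseteq\cof I$ gives $\inj I\subseteq\inj J$. Conversely, let $f:X\to Y$ be in $\inj J\cap\Weq$. Let $s$ be an $n$-boundary in $X$, and $v$ an $n$-cell of $Y$ with boundary $fs$. Choose $u$ with boundary $s$ such that $v\sim fu$. Lemma~\ref{lem:degenerate} gives a cell $U$ parallel to $\tau v$, hence to $\tau fu$, with $\pi^1U=v$ and $\pi^2U=fu$. So the left-hand square below commutes, and it has a lift $L$ by Proposition~\ref{prop:transport}.
\[
\xymatrix@C=4em{\DO{n+1}\ar[r]^-{\sng{\tau fu,\,U}}\ar[d]_{\kk n}&\Gamma Y\ar[d]^{\pi^2}\\
\PP n\ar[r]_-{\sng{fu}\circ\pp n}\ar@{-->}[ur]^L&Y}
\qquad\qquad
\xymatrix@C=4em{\OO n\ar[r]^-{\sng u}\ar[d]_{\jj n}&X\ar[d]^f\\
\PP n\ar[r]_-{\pi^1L}\ar@{-->}[ur]^m&Y}
\]
We have $\pi^1L\,\jj n=\sng{fu}$ and $\pi^1L\,\jjj n=\sng v$. By the first equation the right-hand square commutes, and it has a lift $m$ since $f\in\inj J$. The $n$-cell $m\,\jjj n$ of $X$ has boundary $m\,\jjj n\ii n=m\,\jj n\ii n=s$, and $f$ sends it to $v$. Thus $f\in\inj I$.
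\end{proof}

\begin{theorem}[Lafont, M\'etayer, Worytkiewicz]\label{thm:main}
There is a combinatorial model structure on $\ocat$ with the $\omega$-weak equivalences as weak equivalences, $I$ as a set of generating cofibrations, and $J$ as a set of generating trivial cofibrations.
\end{theorem}

\begin{proof}
The category $\ocat$ is locally presentable, and the hypotheses of Proposition~\ref{prop:kan} hold:
\begin{itemize}
\item[--] (K1) by Proposition~\ref{prop:3for2} and the closure under retracts noted in Section~\ref{subsec:weq};
\item[--] (K2) by Proposition~\ref{prop:K2};
\item[--] (K3) by Proposition~\ref{prop:K3}.\qedhere
\end{itemize}
\end{proof}

\section{Fibrant objects and $n$-categories}\label{sec:more}

\begin{corollary}
Every object of $\ocat$ is fibrant.
\end{corollary}

\begin{proof}
A trivial cofibration $A\to B$ is an immersion by Proposition~\ref{prop:K2}. Its retraction extends any $A\to X$ to $B$.
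\end{proof}

Let $G:\ocat\to\ncat n$ be the left adjoint of the inclusion.

\begin{corollary}
The category $\ncat n$ has a combinatorial model structure generated by $GI$ and $GJ$, whose weak equivalences are the $n$-functors in $\Weq$.
\end{corollary}

\begin{proof}
If $Y$ is an $n$-category, so is $\Gamma Y$. For $n=0$, this follows from~\eqref{eq:hom}, since $\Gamma$ preserves the empty and the terminal $\omega$-category. For $n>0$, it follows from~\eqref{eq:hom} by induction. Hence $\hat f$ is an $n$-functor whenever $f$ is one.

We apply Proposition~\ref{prop:kan} to the locally presentable category $\ncat n$. By adjunction, $\inj{GI}$ and $\inj{GJ}$ consist of the $n$-functors in $\inj I$ and $\inj J$ respectively. So (K1), (K3) and the inclusion $\cof{GJ}\subseteq\cof{GI}$ are inherited from $\ocat$. Finally, any $f\in\cof{GJ}$ lifts against $\hat f$ by Proposition~\ref{prop:K2}, so $f\in\Weq$ by Lemma~\ref{lem:imm}.
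\end{proof}

\end{document}
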